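# Long Ramsey principles without Σ⁰₁ induction: transfer, dichotomy and the strength of grouping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiori-Carones, Kołodziejczyk and Kowalik proved that, over RCA₀\*, Ramsey principles asking for unbounded solutions are decided by any proper Σ⁰₁-cut. They also showed that several "long" principles, which ask for solutions of cardinality ℕ, either imply Σ⁰₁ induction or are partially conservative. We prove a transfer theorem and a decidable dichotomy for all long principles with a first-order solution condition, in all arities. We identify the exact hypothesis needed for transfer. When Σ⁰₁ induction fails, it lies strictly between the base theory and weak König's lemma. We also answer their questions on the growing grouping principle and the long cohesive Ramsey theorem.

## 1. Introduction

RCA₀\* is RCA₀ with IΣ⁰₁ replaced by bounded induction and the totality of exponentiation [SS]. A set is *long* if it has finite subsets of every size. Without IΣ⁰₁, an unbounded set need not be long. The prefix ℓ- marks the version of a principle that asks for a long solution. For example, ℓ-CRT²₂ says that every c: [ℕ]² → 2 has a long set S such that, for each x ∈ S, the value c(x,y) is eventually constant for y ∈ S.

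A *grouping* is a sequence G₀ < G₁ < … of nonempty finite sets whose sizes are nondecreasing and unbounded. It is indexed by a Σ⁰₁-cut, possibly ℕ. The *growing grouping principle* GGP says that every c: [ℕ]² → 2 has a grouping with c constant on $G_i\times G_j$ whenever i < j.

A *pSO sentence* has the following form, where γ is a second-order sentence: for all relations $\bar R$ and every unbounded D, there is an unbounded H ⊆ D with $(H,<,\bar R)\models\gamma$. The principles $\mathrm{RT}^n_k$, CAC, ADS and CRT²₂ are equivalent to pSO sentences [FKK]. For a cut I of M, Cod(M/I) consists of the traces on I of M-finite sets and relations.

### Previous results

Extending work on Ramsey's theorem in [Yo, KKY], Fiori-Carones, Kołodziejczyk and Kowalik proved the following.

**Cut theorem** [FKK, §3.2]. *Let (M,𝒳) ⊨ RCA₀\* have a proper Σ⁰₁-cut I. A pSO sentence holds in (M,𝒳) if and only if it holds in (I, Cod(M/I)).*

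They treated long principles for pairs individually [FKK, §4].

- ℓ-RT²₂, ℓ-CAC and the set version of ℓ-ADS imply IΣ⁰₁.
- ℓ-CRT²₂, ℓ-EM and the sequence version of ℓ-ADS are ∀Π⁰₃-conservative over RCA₀\*.
- WKL₀\* + ¬IΣ⁰₁ proves GGP, and WKL₀\* proves CRT²₂ ↔ ℓ-CRT²₂.

They also showed that COH fails in every model of RCA₀\* of the form (M, Δ₁(Z)), and hence does not follow from RT²₂ [FKK, §5].

Sun [Su] later proved that COH implies IΣ⁰₁. Kołodziejczyk and Sun [KS] proved that CRT²₂ implies exponential closure of the intersection of all Σ⁰₁-cuts, is not Π₄-conservative, and does not follow from CAC. These results settle five of the seven numbered questions in [FKK]. To my knowledge, the other two have remained open.

1. Does RCA₀\* + ¬IΣ⁰₁ prove GGP? Is GGP equivalent to WKL over this theory?
2. Is ℓ-CRT²₂ equivalent to CRT²₂ over RCA₀\*? Does it follow from RCA₀\* + RT²₂?

### New results

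Let γ be any first-order sentence in a finite relational signature $(<,\bar R)$. Define

> $\ell\text{-}P_\gamma$: for all relations $\bar R$ on ℕ there is a long H with $(H,<,\bar R)\models\gamma$.

This class contains the long versions of $\mathrm{RT}^n_k$, CRT²₂, EM and the thin set theorems. It also contains ℓ-CAC and the set version of ℓ-ADS, because a universal condition on instances can be made a premise of γ.

Two finite subsets F, F′ of the union of a grouping are *similar* if $|F\cap G_i|=|F'\cap G_i|$ for all i. Let $\mathrm{HG}^n_k$ say that every $c:[\mathbb N]^{\le n}\to k$ has a grouping on which similar sets have the same colour. Let HG be the scheme of these statements for standard n and k. It implies GGP.

**Theorem A (transfer).** *To each γ one can effectively assign a pSO sentence $Q_\gamma$ with the following properties. Let (M,𝒳) ⊨ RCA₀\* have a proper Σ⁰₁-cut I.*

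1. *If $(M,\mathcal X)\models\ell\text{-}P_\gamma$, then $(I,\mathrm{Cod}(M/I))\models Q_\gamma$.*
2. *The converse holds for all γ if and only if (M,𝒳) ⊨ HG. In particular, it holds if (M,𝒳) ⊨ WKL.*

**Theorem B (dichotomy).** *Let n ≥ 2 bound the arities in γ. Exactly one of the following holds.*

1. *RCA₀\* + $\ell\text{-}P_\gamma$ proves IΣ⁰₁.*
2. *WKL₀\* + $\mathrm{RT}^n_2$ proves $\ell\text{-}P_\gamma$.*

*The second case holds exactly when $Q_\gamma$ is true in (ω, 𝒫(ω)), and this is decidable. The principles in the second case are jointly ∀Π⁰₃-conservative over RCA₀\*.*

For example, let 1 ≤ l < k. The statement "every k-colouring of n-sets takes at most l values on some long set" implies IΣ⁰₁ exactly when $l<2^{n-1}$.

Recall that WWKL asserts that a binary tree has a path if, for some rational ε > 0, it contains at least a proportion ε of the strings of every length.

**Theorem C (independence).** *Let (M, Δ₁(Z)) be any countable model of RCA₀\* + ¬IΣ⁰₁. It has extensions (M,𝒳₁) and (M,𝒳₂) satisfying RCA₀\* such that:*

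1. *(M,𝒳₁) satisfies WWKL, ¬GGP and ¬ℓ-CRT²₂. Moreover, for all standard n, k ≥ 2 there is a Z-computable $c:[M]^n\to k$ such that every long set in 𝒳₁ contains an order-preserving copy of every k-colouring of the n-subsets of a standard finite ordered set.*
2. *(M,𝒳₂) satisfies HG and ¬WWKL.*

**Corollary D.** *Let T be RCA₀\* + ¬IΣ⁰₁ together with all pSO sentences true in (ω, 𝒫(ω)). In particular, T proves every $\mathrm{RT}^n_k$.*

1. *T + WWKL proves none of GGP, ℓ-CRT²₂ and ℓ-EM.*
2. *T + HG proves GGP and all principles in the second case of Theorem B, but does not prove WWKL.*
3. *ℓ-CRT²₂ fails in every model of RCA₀\* of the form (M, Δ₁(Z)).*

Thus all four parts of the two questions have negative answers. The corollary also strengthens the results of [FKK] on COH, since by [Su] ℓ-CRT²₂ is a strictly weaker consequence of COH.

## 2. Preliminaries

"Finite" is meant in the sense of the model unless we say "standard". "Computable" means Δ₁-definable with number parameters, and Δ₁(A) is the family of A-computable sets. Tuples are coded by iterated Cantor pairing. Besides the cut theorem, we use the following facts.

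**(F1)** RCA₀\* proves BΣ⁰₁. Every countable model of RCA₀\* extends to a model of WKL₀\* with the same first-order part M. If A belongs to such a model, then (M, Δ₁(A)) ⊨ RCA₀\* [SS].

**(F2)** For each standard n, WKL₀\* + $\mathrm{RT}^n_2$ is ∀Π⁰₃-conservative over RCA₀\* ([KKY]; see [FKK, §4] for the addition of WKL). In particular, it does not prove IΣ⁰₁. Over RCA₀\*, $\mathrm{RT}^n_2$ applies within any unbounded set, to any exponent at most n and any standard number of colours [FKK, §3.1].

**(F3)** There is a Δ₀(exp) formula θ(e,σ,τ), for binary strings of equal length, which implies e < |σ| and is preserved by extending the strings, such that
$$U(e,X,Y):\equiv\exists t\,\theta(e,X{\restriction}t,Y{\restriction}t)$$
is universal. That is, every Σ₁(X,Y) formula φ(x) is equivalent to U(⟨u,x⟩,X,Y) for some number u. This is the usual normal form theorem.

If IΣ₁(Z) fails, there is a Z-computable increasing unbounded sequence $(t_j)_{j\in I}$ with t₀ = 0 and I a proper cut [FKK, §2]. We call it a *clock*. We always fix b > I, and write j(x) for the j with $t_j\le x<t_{j+1}$. Any unbounded set or grouping can be thinned so that all its indices are below b: keep at most one element, or group minimum, from each clock interval.

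We use two kinds of recursion inside models.

- Iterating a total computable rule that appends a larger element to a finite increasing sequence produces an unbounded set. Its enumeration is indexed by some Σ⁰₁-cut.
- Recursion along a given clock is legitimate when the data of the first j steps are bounded in advance, computably in $t_j$.

Both need only bounded induction and BΣ⁰₁. All probabilities below are finite rational averages.

## 3. Groupings from submeasures

A *submeasure* on a finite set Ω is a monotone, subadditive function ν from its subsets to the nonnegative rationals, with ν(∅) = 0. We introduce a principle of submeasure avoidance.

> **SA.** Let E be an unbounded set of positive integers. For r ∈ E, let $\nu_r$ be a submeasure on a finite set $\Omega_r$ with $\nu_r(\Omega_r)>r$. Let $B_{r,0}\subseteq B_{r,1}\subseteq\cdots\subseteq\Omega_r$ satisfy $\nu_r(B_{r,t})\le1$ for all t. Then there is a function g on an unbounded subset of E with $g(r)\in\Omega_r\setminus\bigcup_tB_{r,t}$.

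**Lemma 3.1** (WKL₀\*). *Given nonempty finite sets $C_{r,0}\supseteq C_{r,1}\supseteq\cdots$ for r ∈ E, there is a function g on E with $g(r)\in\bigcap_tC_{r,t}$. In particular, SA holds.*

*Proof.* Consider the strings σ that are initial segments of the characteristic function of the graph of some function h on E ∩ [0,|σ|) with $h(r)\in C_{r,|\sigma|}$. They form an infinite tree. Any path is the graph of a suitable g. For SA, take $C_{r,t}=\Omega_r\setminus B_{r,t}$. ∎

**Lemma 3.2.** *RCA₀\* + ¬IΣ⁰₁ + SA proves HG.*

*Proof.* Fix a clock and $c:[\mathbb N]^{\le n}\to k$, with n, k ≥ 2 standard. Call a grouping *s-good* if c(F) = c(F′) whenever F and F′ are similar, have size at most n, and agree outside the last s groups that they meet. Every grouping is 0-good, and we want an n-good one. Since n is standard, it suffices to pass from s to s+1. Deleting and shrinking groups preserves s-goodness.

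Take an s-good grouping with indices below b. Recursively choose a subsequence, again written $(G_i)$, and set
$$p_0=b+n,\qquad p_{i+1}=p_i+\max G_i+1,\qquad h_i=(p_i+1)^{2n}.$$
We choose $G_i$ so large that any $p_ih_i$ colourings $[G_i]^{\le n}\to k$ have a common homogeneous set of size $p_i$. Here *homogeneous* means that the colour of a subset depends only on its size. This is possible because the finite Ramsey theorem for a fixed standard exponent is provable in IΔ₀ + exp.

Let $\Omega_i=[G_i]^{p_i}$. For $\mathcal H\subseteq\Omega_i$, let κ(ℋ) be the least length of a list of colourings $[G_i]^{\le n}\to k$ such that no member of ℋ is homogeneous for all of them. Such a list exists, since we can colour singletons. Concatenating lists shows that κ is subadditive. Thus $\nu_i=\kappa/h_i$ is a submeasure, and $\nu_i(\Omega_i)>p_i$.

Call a subset of $\bigcup_lG_l$ *initial* if it meets each group in an initial segment of that group. Consider pairs (P,T) of sets of size at most n, where $P\subseteq\bigcup_{l<i}G_l$ and $T\subseteq\bigcup_{l>i}G_l$ is initial. Each pair gives a colouring Q ↦ c(P ∪ Q ∪ T) of $[G_i]^{\le n}$, with value 0 when the union has more than n elements.

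Let $B_{i,t}$ consist of the members of $\Omega_i$ that fail to be homogeneous for one of these colourings with T ⊆ [0,t). There are at most $(p_i+1)^n$ choices of P. There are at most $(b+1)^n$ choices of T, since T is determined by a multiset of indices below b. Hence $\nu_i(B_{i,t})\le1$.

Apply SA, indexing the i-th space by $p_i$. We obtain a grouping of sets $G'_i\in\Omega_i\setminus\bigcup_tB_{i,t}$, for cofinally many i.

To see that it is (s+1)-good, take similar F, F′ in it that agree outside their last s+1 groups. If they meet at most s groups, s-goodness applies. Otherwise write F = P ∪ Q ∪ T and F′ = P ∪ Q′ ∪ T′, where $Q,Q'\subseteq G'_i$, the set P lies in earlier groups, and T, T′ meet exactly s later groups. Let T₀ be the set similar to T that is initial in the old grouping. Then
$$c(F)=c(P\cup Q\cup T_0)=c(P\cup Q'\cup T_0)=c(F').$$
The outer equalities use s-goodness of the old grouping. The middle one uses the choice of $G'_i$. ∎

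## 4. Transfer and dichotomy

Fix γ of quantifier rank q with arities at most n, and put $L=\max(2^q,n)$. The *order type* of a tuple records all equalities and inequalities between its entries.

A *block structure* on a linear order J consists of a relation $R_\pi\subseteq J^r$ for each r-ary symbol R in $\bar R$ and each order type π of r-tuples. Given finite linear orders $(H_i)_{i\in J}$, called blocks, its *blow-up* is the ordered sum $\sum_iH_i$ with the following relations. If $\bar x$ has order type π and $x_l\in H_{i_l}$ for each l, then
$$R(\bar x)\iff R_\pi(i_1,\dots,i_r).$$
This generalizes the colouring used by Yokoyama [Yo]. Define

> $Q_\gamma$: for every block structure on ℕ and every unbounded D, there are an unbounded H ⊆ D and m: H → {1,…,L}, taking the value L unboundedly often, such that the blow-up over H with block sizes m(i) satisfies γ.

This is a pSO sentence. The function m is given by L existentially quantified unary predicates. Truth of γ in the blow-up is a first-order property of H with these predicates and the $R_\pi$, because points can be represented as pairs (i,a) with a < m(i).

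Write $\equiv_p$ for equivalence up to quantifier rank p. We use standard Ehrenfeucht–Fraïssé facts [Ro].

- Discrete orders with both endpoints and at least $2^q$ elements are $\equiv_q$.
- Discrete orders with a first and no last element are elementarily equivalent to ω.
- Ordered sums of labelled orders respect $\equiv_p$ in the summands. Sums of copies of one labelled order also respect $\equiv_p$ in the index order.

Playing the game separately in each block gives the following observation.

(∗) The truth of γ in a blow-up of a given block structure depends only on the numbers $\min(L,|H_i|)$.

This holds for blocks of nonstandard size too, since externally they are discrete orders with endpoints.

**Lemma 4.1.** *RCA₀\* proves:*

1. *$\neg\mathrm I\Sigma^0_1\wedge\ell\text{-}P_\gamma\to Q_\gamma$;*
2. *$\mathrm{HG}^n_k\wedge Q_\gamma\to\ell\text{-}P_\gamma$, for a suitable standard k.*

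*Proof.* (1) Given a block structure and D, thin D to $\{d_i\}$ with all indices below b. Take $(d_{i-1},d_i]$ as the block of $d_i$, where $d_{-1}=-1$. The blow-up has universe ℕ, so it has a long substructure S satisfying γ.

Let H consist of the $d_i$ whose blocks meet S, and put $m(d_i)=\min(L,|S\cap(d_{i-1},d_i]|)$. If m took the value L only below y, every finite subset of S would have at most y + bL elements. So m takes this value unboundedly often, and (∗) finishes the proof.

(2) Given $\bar R$, colour each set of size at most n by its isomorphism type as an ordered substructure. Apply $\mathrm{HG}^n_k$ and discard the groups of size less than L. Let D be the set of group minima.

On the union of the groups, the truth of $R(\bar x)$ depends only on the order type of $\bar x$ and the groups containing its entries. So this union is a blow-up of a block structure on D. Take H and m from $Q_\gamma$. From the group with minimum d ∈ H, keep the first m(d) elements if m(d) < L, and all elements otherwise. The resulting set is long, and it satisfies γ by (∗). ∎

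**Proof of Theorem A.** Part (1), and the sufficiency of HG in (2), follow from Lemma 4.1 and the cut theorem. WKL gives HG by Lemmas 3.1 and 3.2.

For necessity, fix n and k. Use a binary symbol ∼ and an s-ary symbol $R_{s,a}$ for each 1 ≤ s ≤ n and a < k. Let γ say:

> If ∼ is an equivalence relation with bounded convex classes, then each $R_{s,a}$ has the same truth value on any two coordinatewise ∼-equivalent tuples of the same order type.

RCA₀\* proves $Q_\gamma$. Indeed, consider the blow-up over D with all block sizes L. If the premise of γ fails there, take H = D. Otherwise thin D recursively, so that the first point of each retained block is not equivalent to the last point of the preceding retained block. Equivalent points now lie in the same block, so the conclusion of γ holds by the definition of a blow-up.

By the cut theorem, $Q_\gamma$ holds on I. The assumed converse therefore gives $\ell\text{-}P_\gamma$. Given $c:[M]^{\le n}\to k$, interpret x ∼ y as j(x) = j(y), and $R_{s,a}(\bar x)$ as $c(\{x_1,\dots,x_s\})=a$. Let S be a long solution. The sets $S\cap[t_j,t_{j+1})$ have unbounded sizes, since their indices are below b. The nonempty ones that are larger than all their predecessors form the required grouping. ∎

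**Lemma 4.2.** *Either RCA₀\* + $\mathrm{RT}^n_2$ proves $Q_\gamma$, or RCA₀\* refutes it. One can decide which.*

*Proof.* Call a block structure *canonical* if each $R_\pi(\bar\imath)$ depends only on the order type of $\bar\imath$. Such a structure is specified by one of finitely many truth tables Θ. For each Θ we can write a first-order sentence $\gamma_\Theta$ about linear orders labelled by {1,…,L}. It says that there is no last element, that L occurs unboundedly often, and that the corresponding Θ-blow-up satisfies γ.

By Büchi's theorem [Bü], it is decidable whether $\gamma_\Theta$ holds in some ω-word. If it does, it holds in a word $uv^\omega$ with u and v standard finite words.

Suppose every $\gamma_\Theta$ holds in some ω-word. In a model of RCA₀\* + $\mathrm{RT}^n_2$, any block structure is canonical on some unbounded H ⊆ D, say with table Θ. Label H in increasing order by u, v, v, …, for the corresponding u and v. Externally, this is u followed by copies of v indexed by a discrete order with a first and no last element. It is therefore elementarily equivalent to $uv^\omega$. Hence $Q_\gamma$ holds.

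Now suppose some $\gamma_\Theta$, of quantifier rank p, holds in no ω-word. Assume that $Q_\gamma$ holds in a model (M,𝒳) of RCA₀\*, which we may take countable. Applying it to the table Θ gives a labelled unbounded set H satisfying $\gamma_\Theta$.

Every M-finite word is $\equiv_p$ to a standard finite word. Indeed, this property is expressed by a single first-order sentence, as there are finitely many $\equiv_p$-classes. It is preserved by appending a letter, so bounded induction along the word applies.

Externally, split H into ω consecutive M-finite intervals, and replace each by an equivalent standard finite word. This gives an ω-word satisfying $\gamma_\Theta$, a contradiction. ∎

**Proof of Theorem B.** If RCA₀\* refutes $Q_\gamma$, Lemma 4.1(1) gives the first case.

Otherwise $\mathrm{RT}^n_2$ proves $Q_\gamma$. The theory WKL₀\* + $\mathrm{RT}^n_2$ also proves $\mathrm{HG}^n_k$. If IΣ⁰₁ fails, this follows from Section 3. If IΣ⁰₁ holds, take an unbounded homogeneous set, which is then long, and split it into groups of sizes 1, 2, 3, …. Lemma 4.1(2) now gives the second case.

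Lemma 4.2 supplies the criterion and its decidability. Exclusivity and joint conservativity follow from (F2). ∎

To verify the example after Theorem B, consider a blow-up of a canonical block structure. The colour of an increasing n-tuple is determined by which of its n−1 consecutive pairs share a block. All $2^{n-1}$ possibilities occur when infinitely many blocks have size L ≥ n, and Θ can colour them arbitrarily. So, for l < k, the sentence $Q_\gamma$ is true exactly when $l\ge2^{n-1}$.

## 5. Proof of Theorem C(1)

In this section and the next, fix an extension (M,𝒲) ⊨ WKL₀\* of (M, Δ₁(Z)) and a Z-computable clock. All sets will be chosen in 𝒲. By (F1), any increasing union of families Δ₁(A) with A ∈ 𝒲 satisfies RCA₀\*.

Put $K=2^{2^b}$. We shall construct a Z-computable sequence of functions $f_j:[0,t_j)\to K$, for j ∈ I. Call a finite set $F\subseteq[0,t_i)$ *i-full* if, for every j ∈ I with j ≥ i and every finite function v: [i,j) → K, some x ∈ F satisfies
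$$f_l(x)=v(l)\quad\text{for all }l\in[i,j).$$
Call F *full* if it is i-full for some i. We shall arrange:

(†) If $(S_m)_{m\in M}\in\mathcal X_1$ and each $S_m$ has at least m elements, then some $S_m$ contains a full set.

Realizing all patterns along a cut is related to Sun's argument [Su], and random colourings are used against CRT²₂ in [KS]. Here the patterns must appear inside every candidate solution. We achieve this with an Erdős–Selfridge potential [ES].

### Constructing the functions

Put $\Lambda=K^b$ and $m_u=\Lambda(\Lambda+u+3)$. For a binary string ρ, let
$$V_u(\rho)=\{x:\theta(\langle u,x\rangle,Z{\restriction}|\rho|,\rho)\},\qquad F_u(\rho)=\{x:\langle m_u,x\rangle\in V_u(\rho)\}.$$

A *request* is a pair α = (u,ρ) such that $|\rho|=t_j$ for some j, $|F_u(\rho)|\ge m_u$, and $|F_u(\rho{\restriction}t_{j'})|<m_u$ for all j′ < j. Write
$$u_\alpha=u,\quad \rho_\alpha=\rho,\quad j_\alpha=j,\quad F_\alpha=F_u(\rho),\quad w_\alpha=2^{-|\rho|}.$$
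There are finitely many requests with $j_\alpha\le j$. The requests with a given u have pairwise incomparable strings, so their weights $w_\alpha$ sum to at most 1.

Suppose $f_l$ is defined for l < j, and let $j_\alpha\le j$. For $v:[j_\alpha,b)\to K$, let $z_j(\alpha,v)$ count the $x\in F_\alpha$ with $f_l(x)=v(l)$ for all $l\in[j_\alpha,j)$. Put
$$\pi_j(\alpha)=\sum_v\bigl(1-K^{-(b-j)}\bigr)^{z_j(\alpha,v)}.$$
Since $(1-1/\Lambda)^\Lambda\le1/2$, we have
$$\pi_{j_\alpha}(\alpha)\le\Lambda(1-1/\Lambda)^{m_{u_\alpha}}\le2^{-u_\alpha-3}.$$

If $f_j$ is chosen uniformly at random, the expectation of $\pi_{j+1}(\alpha)$ is $\pi_j(\alpha)$. Indeed, each x counted by $z_j(\alpha,v)$ independently contributes a factor with expectation
$$\Bigl(1-\frac1K\Bigr)+\frac1K\bigl(1-K^{-(b-j-1)}\bigr)=1-K^{-(b-j)}.$$
Choose the first $f_j$ that minimizes $\sum_{j_\alpha\le j}w_\alpha\pi_{j+1}(\alpha)$. Bounded induction gives
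$$\sum_{j_\alpha\le j}w_\alpha\pi_j(\alpha)\le\sum_{j_\alpha\le j}w_\alpha2^{-u_\alpha-3}\le\frac14.\tag{1}$$

Call a string of length $t_j$ *spoiled* if it extends some $\rho_\alpha$ with $z_j(\alpha,v)=0$ for some v. In that case $\pi_j(\alpha)\ge1$. By (1), at most a quarter of the strings of length $t_j$ are spoiled. Extensions of spoiled strings to later clock lengths are spoiled.

### Choosing the model

We adapt the construction of models of WWKL from random sets [YS]. For a string or set ρ, let $\rho_{a,h}$ be the column x ↦ ρ(⟨a,h,x⟩). Let $\rho^{<a}$ be the result of setting all bits at positions ⟨a′,h,x⟩ with a′ ≥ a to zero.

For e = ⟨a,u,q⟩ with q ≥ 1, read $O_e(\rho)=V_u(\rho^{<a})$ as a finite set of binary strings. Call ρ *e-bad* if e < |ρ| and both of the following hold:

- $O_e(\rho)$ generates a clopen set of measure at most 1 − 1/q;
- each column $\rho_{a,h}$ with h < q(e+3) has an initial segment in $O_e(\rho)$.

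Among strings of a given length, the proportion with an e-bad initial segment is at most
$$(1-1/q)^{q(e+3)}\le2^{-e-3}.$$
To see this, fix $\rho^{<a}$. The sets $O_e(\rho{\restriction}t)$ are then fixed and increase with t. Take the last one that satisfies the measure bound. Each of the q(e+3) independent columns must have an initial segment in that set.

Summing over e and using (1), we see that the tree of strings with no spoiled or bad initial segment is infinite. Choose a path Y ∈ 𝒲, and put
$$\mathcal X_1=\bigcup_{a\in\omega}\Delta_1(Z\oplus Y^{<a}).$$

*WWKL holds.* Let a tree computable from $Z\oplus Y^{<a}$ have density at least 1/q at every level. Let u be an index of its complement relative to $(Z,Y^{<a})$, and put e = ⟨a,u,q⟩. Every $O_e(Y{\restriction}t)$ satisfies the measure bound. If no $Y_{a,h}$ with h < q(e+3) were a path, BΣ⁰₁ would give an e-bad initial segment of Y. So one of these columns is a path, and it belongs to 𝒳₁.

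*Property (†) holds.* Choose an index u of $\{\langle m,x\rangle:x\in S_m\}$ relative to (Z,Y). By BΣ⁰₁, there is a request α = (u,ρ) with ρ an initial segment of Y and $F_\alpha\subseteq S_{m_u}$. No initial segment of Y is spoiled, so $F_\alpha$ is $j_\alpha$-full.

### The colourings

For x < y, put $c(x,y)=f_{j(y)}(x)\bmod2$ if $x<t_{j(y)}$, and c(x,y) = 0 otherwise.

*GGP fails for c.* Given a grouping in 𝒳₁, apply (†) with $S_m$ the first group of size at least m. Some group G contains a full set. For every sufficiently large y, the function c(·,y) then takes both values on G.

*ℓ-CRT²₂ fails for c.* Let S ∈ 𝒳₁ be long. By (†), it contains an i-full set F for some i. For l ∈ I, let v(l) be the parity of the number of l′ < l such that S meets $[t_{l'},t_{l'+1})$.

Some x ∈ F satisfies $f_l(x)=v(l)$ for all l ∈ I with l ≥ i. Otherwise BΣ⁰₁ would bound a time $t_l$ of disagreement for every x ∈ F, contradicting fullness. For this x, the value c(x,y) alternates along the clock intervals from $t_i$ onwards that meet S. So c is not stable on S.

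*All finite patterns occur.* Fix standard n, k ≥ 2. Since b is nonstandard, there is a finite surjection from K onto the set of functions $[0,b)^{n-2}\to k$. Use it to read values of the $f_j$ as such functions. For $x_1<\dots<x_n$, put
$$c(x_1,\dots,x_n)=f_{j(x_2)}(x_1)\bigl(j(x_3),\dots,j(x_n)\bigr)$$
if $x_1<t_{j(x_2)}$, and use colour 0 otherwise.

Let S ∈ 𝒳₁ be long and let r be standard. By (†), choose $i_s$-full sets $F_s\subseteq S$ for s = 1,…,r, with $\min F_{s+1}\ge t_{i_s}$. Choose $x_s\in F_s$ in decreasing order of s. At step s, the indices $j(x_{s+1}),\dots,j(x_r)$ are distinct and at least $i_s$. Fullness lets us prescribe $f_{j(x_{s'})}(x_s)$ for all s′ > s. We can therefore prescribe the colours of all n-subsets of $\{x_s,\dots,x_r\}$ with minimum $x_s$. This realizes any given pattern on r points. ∎

## 6. Proof of Theorem C(2)

We solve SA so that, at unboundedly many scales d, the first $2^d$ Σ₁ facts about the solution can be enumerated from a parameter below d. The backward homogenization of a product of normed finite sets used here is familiar from creature forcing [RS]. The failure of induction lets us repeat it at every clock time, since all clock indices are below b.

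**Lemma 6.1.** *Suppose A ∈ 𝒲 computes Z, an unbounded set D, and an instance of SA. There are a solution g ∈ 𝒲, an unbounded A-computable D′ ⊆ D, and a Σ₁(A) formula ψ such that*
$$\forall d\in D'\ \exists p<d\ \forall e<2^d\ \bigl(U(e,A,g)\leftrightarrow\psi(d,p,e)\bigr).$$

*Proof.* Recursively choose increasing sequences $d_i\in D$ and $r_i\in E$ such that
$$S_i=\prod_{l<i}\Omega_{r_l},\qquad d_i>|S_i|,\qquad K_i=2^{|S_i|\cdot2^{d_i}},\qquad r_i>K_i^{\,b}.$$
Both sequences are A-computable and unbounded. Put $D'=\{d_i\}$.

For j ∈ I, let $n_j$ be the number of i with $r_i<t_j$. Each $\tau\in S_{n_j}$ gives a finite function $g_\tau:r_i\mapsto\tau_i$. Identifying functions with their graphs, put
$$\mathrm{Th}_j(\tau)=\{e:\theta(e,A{\restriction}t_j,g_\tau{\restriction}t_j)\}.$$
Every extension g of $g_\tau$ to all the $r_i$ satisfies $g{\restriction}t_j=g_\tau{\restriction}t_j$.

Starting with $X_i^0=\Omega_{r_i}$, we define sets $X_i^{j+1}\subseteq X_i^j$, computably in A, with two properties.

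(a) $\nu_{r_i}(X_i^{j+1})\ge\nu_{r_i}(X_i^j)/K_i$.

(b) For $i\le n_j$ and $\sigma\in S_i$, the set $\mathrm{Th}_j(\tau)\cap[0,2^{d_i})$ is the same for all τ in
$$[\sigma]_j:=\{\sigma\}\times\prod_{i\le l<n_j}X_l^{j+1}.$$

At stage j, leave the coordinates $i\ge n_j$ unchanged. Property (b) is trivial for $i=n_j$. Treat the remaining coordinates in decreasing order.

Suppose (b) holds for i+1. Since $d_i<d_{i+1}$, for each $\sigma\in S_i$ and $x\in X_i^j$ the set $\mathrm{Th}_j(\tau)\cap[0,2^{d_i})$ has a single value on $[\sigma^\frown x]_j$. Colour x by the function that sends σ to this value. There are at most $K_i$ colours. Let $X_i^{j+1}$ be the first colour class of largest submeasure. This gives (b) for i, and subadditivity gives (a).

The first j+1 stages involve only subsets of the $\Omega_{r_i}$ with $i<n_j$. The recursion is therefore bounded and runs through all of I. By (a),
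$$\nu_{r_i}(X_i^j)>r_i/K_i^{\,b}>1.$$
So the sets $X_i^{j(t)}\setminus B_{r_i,t}$ are nonempty, and they decrease with t. Lemma 3.1 gives a solution g ∈ 𝒲 with domain $\{r_i\}$ and $g(r_i)\in X_i^j$ for all i and j.

Let ψ(d,p,e) say that there are i, j, σ and τ such that:

- $d=d_i$, and σ is the p-th element of $S_i$;
- j ∈ I, $n_j\ge i$, $\tau\in[\sigma]_j$ and $e\in\mathrm{Th}_j(\tau)$.

This formula is Σ₁(A). Given $d=d_i$, let p < d be the position of $\sigma=(g(r_l))_{l<i}$ in $S_i$. Whenever $n_j\ge i$, the sequence $(g(r_l))_{l<n_j}$ belongs to $[\sigma]_j$. So by (b), for $e<2^d$, the formula ψ(d,p,e) holds exactly when $\theta(e,A{\restriction}t_j,g{\restriction}t_j)$ holds for some j with $n_j\ge i$. By monotonicity of θ, this is equivalent to U(e,A,g). ∎

### Iteration

Suppose A ∈ 𝒲 computes Z and an unbounded set D. Call (A,D) *compressible* if there is a standard k with the following property. For every Σ₁(A) formula φ(d,x) and every standard l, there is a Σ₁(Z) formula χ such that all sufficiently large d ∈ D satisfy
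$$\exists p<d^k\ \forall x<d^l\ \bigl(\varphi(d,x)\leftrightarrow\chi(d,p,x)\bigr).\tag{2}$$
The pair (Z,M) is compressible with k = 0.

**Lemma 6.2.** *If (A,D) is compressible and g, D′ come from Lemma 6.1, then (A ⊕ g, D′) is compressible.*

*Proof.* Given φ and l, choose u with φ(d,x) ↔ U(⟨u,d,x⟩,A,g). For large d, we have $\langle u,d,x\rangle<2^d$ for all $x<d^l$. Apply compressibility of (A,D), with exponent l+1, to the formula
$$\varphi'(d,y):\equiv\psi\bigl(d,\ y\bmod d,\ \langle u,d,\lfloor y/d\rfloor\rangle\bigr).$$
Let χ′ be the resulting Σ₁(Z) formula. For large d ∈ D′, there are p < d and $p'<d^k$ such that, for all $x<d^l$,
$$\varphi(d,x)\leftrightarrow\varphi'(d,xd+p)\leftrightarrow\chi'(d,p',xd+p).$$
Coding both parameters as $p'd+p<d^{k+1}$ gives (2) with k+1. ∎

Since M is countable, we can iterate externally for ω steps, starting from (Z,M). We obtain compressible pairs $(A_s,D_s)$, with $A_{s+1}$ computing $A_s$, such that every SA-instance computable from some $A_s$ is solved at a later step. Put
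$$\mathcal X_2=\bigcup_{s\in\omega}\Delta_1(A_s).$$
Then (M,𝒳₂) satisfies RCA₀\* + ¬IΣ⁰₁ + SA. By Lemma 3.2, it satisfies HG.

### Failure of WWKL

For d ≥ 8 and $u,p<2^{\lfloor d/4\rfloor}$, search for a binary string τ of length d such that
$$U(\langle u,d,p,2x+\tau(x)\rangle,Z,\emptyset)\quad\text{for all }x<d.$$
Let $\tau_{u,d,p}$ be the first string found, if there is one. Let T₀ be the Z-computable tree of strings σ that extend no $\tau_{u,d,p}$ found within |σ| steps. At each level, the proportion of strings removed is at most $\sum_{d\ge8}2^{-d/2}<1/2$.

Let X ∈ 𝒳₂, say $X\in\Delta_1(A_s)$. Apply (2), with l = 2, to the formula "X(⌊y/2⌋) = y mod 2". Let u be an index of the resulting χ. Choose $d\in D_s$ so large that (2) holds, d ≥ 8, and $u,d^k<2^{\lfloor d/4\rfloor}$.

For the p given by (2), the string X↾d is the only one satisfying the search condition, and by BΣ⁰₁ it is found. Thus $\tau_{u,d,p}=X{\restriction}d$, so X is not a path through T₀. Hence WWKL fails in (M,𝒳₂). ∎

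## 7. Proof of Corollary D

Choose a countable (ω,𝒮) ≺ (ω,𝒫(ω)). By Scott's theorem [Sc], every countable ω-model of WKL₀ is the standard system of a countable nonstandard model of PA. In such a model for 𝒮, take a nonstandard a. Let M be the initial segment determined by the standard iterates $a,2^a,2^{2^a},\dots$.

Then M ⊨ BΣ₁ + exp, the cut ω is Σ₁-definable in M, and Cod(M/ω) = 𝒮. By the cut theorem, every model of RCA₀\* with first-order part M satisfies T. Theorem C, with Z = ∅, gives the unprovability claims in (1) and (2). For ℓ-EM, use the pattern of a nontransitive triple. The provability claim in (2) follows from Theorem B and Lemma 4.1(2).

For (3), we may assume that the model is countable. If IΣ⁰₁ fails, use the Z-computable colouring from Section 5.

If IΣ⁰₁ holds, take a sequence $(R_a)$ in the model with no cohesive set, which exists by [FKK, §5]. For e = ⟨u,a⟩, let $F_e$ consist of the first e+1 elements enumerated into the u-th Σ₁(Z) set, if there are that many.

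At stage y, consider in increasing order the e < y for which $F_e\subseteq[0,y)$ has appeared. Assign to e = ⟨u,a⟩ the least $x\in F_e$ not yet assigned at this stage, and put $c(x,y)=R_a(y)$. Set all other values to 0.

By bounded Σ⁰₁ comprehension, the point assigned to each e with $F_e$ defined eventually stabilizes. Any unbounded set in the model has an index u, so for every a it contains a point x with $c(x,y)=R_a(y)$ for all large y. If c were stable on that set, the set would be cohesive for $(R_a)$. So c has no solution. ∎

We leave open whether ℓ-CRT²₂ implies GGP over RCA₀\* + ¬IΣ⁰₁ (compare the end of [FKK, §4]), and whether GGP implies HG over that theory.

## References

- [Bü] J. R. Büchi, On a decision method in restricted second order arithmetic, in *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962.
- [ES] P. Erdős and J. L. Selfridge, On a combinatorial game, *J. Combin. Theory Ser. A* 14 (1973).
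- [FKK] M. Fiori-Carones, L. A. Kołodziejczyk and K. W. Kowalik, Weaker cousins of Ramsey's theorem over a weak base theory, *Ann. Pure Appl. Logic* 172 (2021); arXiv:2105.11190.
- [KKY] L. A. Kołodziejczyk, K. W. Kowalik and K. Yokoyama, How strong is Ramsey's theorem if infinity can be weak?, *J. Symb. Log.* 88 (2023); arXiv:2011.02550.
- [KS] L. A. Kołodziejczyk and M. Sun, The cohesive and stable Ramsey theorems and proof size over a weak base theory, arXiv:2604.01808.
- [Ro] J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.
- [RS] A. Rosłanowski and S. Shelah, Norms on possibilities I: forcing with trees and creatures, *Mem. Amer. Math. Soc.* 141 (1999).
- [Sc] D. Scott, Algebras of sets binumerable in complete extensions of arithmetic, *Proc. Sympos. Pure Math.* 5 (1962).
- [SS] S. G. Simpson and R. L. Smith, Factorization of polynomials and Σ⁰₁ induction, *Ann. Pure Appl. Logic* 31 (1986).
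- [Su] M. Sun, The finite cohesiveness principle, arXiv:2503.18383.
- [Yo] K. Yokoyama, On the strength of Ramsey's theorem without Σ₁-induction, *Math. Log. Q.* 59 (2013).
- [YS] X. Yu and S. G. Simpson, Measure theory and weak König's lemma, *Arch. Math. Logic* 30 (1990).
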